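\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,slashed,cite}
\numberwithin{equation}{section}
\newcommand{\eq}[2]{\begin{equation} #1 \label{#2} \end{equation}}
\newcommand{\ep}{\epsilon}
\newcommand{\De}{\Delta}
\newcommand{\Ga}{\Gamma}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\Ric}{\slashed{R}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\tr}{tr}

\title{Two- and three-point anomalies of any rank in gravity duals to logarithmic conformal field theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Logarithmic conformal field theories carry ``new anomalies'' in their 2-point correlators and further constants in their 3-point correlators. We derive both at tree level for arbitrary local, generally covariant metric theories on AdS$_3$ and for Jordan cells of any rank. The 2-point correlators follow from one polynomial, which proves the short-cut of Grumiller, Johansson and Zojer. The 3-point correlators follow from a second polynomial. We show that gauge invariance fixes it in terms of the first whenever the action has at most five derivatives, that this bound is sharp, and what freedom remains beyond it. For critical new massive gravity the Kogan--Nichols constants are $a=-29b/6$ and $f=-11b/6$. We also treat the three kinds of critical loci of generalised massive gravity and the theories with a holographic $c$-theorem.
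\end{abstract}

\section{Introduction}

In a logarithmic conformal field theory (LCFT) the dilatation operator has Jordan cells \cite{Gurarie}. For gravity the most interesting cell is the one that contains the holomorphic energy-momentum tensor $T$. If it has rank 2, then $c_L=0$ and $T$ has a partner $t$ with
\eq{
\langle T(z)\,t(0)\rangle=\frac{b}{2z^4}\qquad \langle t(z)\,t(0)\rangle=-\frac{b\ln|z|^2}{z^4}
}{eq:2ptintro}
The number $b$ is called the new anomaly. We have used the shift $t\to t+\gamma T$ to remove a constant from the second correlator, and we suppress antiholomorphic arguments.

The new anomaly is not the only invariant of the cell. Kogan and Nichols \cite{KN} found that, with $l_{ij}=\ln|z_{ij}|^2$,
\begin{subequations}\label{eq:KN}
\begin{align}
\langle t(z_1)t(z_2)t(z_3)\rangle&=\frac{a-\frac b2\sum_{i<j}l_{ij}-b\sum_{i<j}l_{ij}^2+2b\,(l_{12}l_{13}+l_{12}l_{23}+l_{13}l_{23})}{z_{12}^2z_{13}^2z_{23}^2}\\
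\langle t(z_1)t(z_2)\bar t(z_3)\rangle&=\frac{\bar z_{12}^2\,\big[f+\frac b2(l_{12}-l_{13}-l_{23})\big]}{z_{12}^4\bar z_{13}^2\bar z_{23}^2}
\end{align}
\end{subequations}
The second line applies if $\bar T$ also has a partner $\bar t$. The constants $a$ and $f$ enter the operator product of $t$ with itself, and conformal symmetry does not fix them. We call them, and their analogues at higher rank, 3-point anomalies.

Jordan cells of this kind occur in topologically massive gravity (TMG) \cite{DJT,LSS,GJ} and in new and generalised massive gravity (NMG, GMG) \cite{BHT}. Grumiller, Johansson and Zojer \cite{GJZ} obtained their new anomalies from a short-cut. One detunes the couplings, so that the cell splits into $T$ and operators of weights $h_i$, and takes the limit
\eq{
b=\lim\frac{c_L}{\prod_i(2-h_i)}
}{eq:shortcut}
They treated ranks 2 and 3. As they emphasise, the argument presupposes an LCFT dual. It gives no information on $a$ or $f$. Among the problems they left open are the 3-point correlators of NMG, the 2- and 3-point correlators of GMG, and a direct test of their value of $b$ in theories with a holographic $c$-theorem.

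We solve these problems by treating all local metric actions at once. The results are the following.
\begin{enumerate}
\item In the spin-2 sector the quadratic and cubic actions reduce to polynomials $K(x)$ and $V(x_1,x_2,x_3)$. The 2- and 3-point correlators of cells of any rank are given in terms of them by \eqref{eq:2pt} and \eqref{eq:3pt}. In particular \eqref{eq:shortcut} holds at every rank.
\item Gauge invariance determines $V$ from $K$ up to a multiple of $\prod_i(x_i^2-1)$, see \eqref{eq:V}. With at most five derivatives this multiple vanishes. The linearised theory then fixes the 3-point anomalies. For instance, every theory with at most four derivatives in which $T$ lies in a rank 2 cell obeys
\eq{
a=-\frac{29}{6}\,b-\frac52\,c_R-\frac{3c_R^2}{4b}
}{eq:main}
\item There are no further constraints. Six derivatives suffice to change $a$ at fixed $K$, and with enough derivatives the 3-point anomalies of the cell of $T$ take arbitrary values.
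\end{enumerate}
All correlators are computed at tree level and at separated points. We do not assume that a dual LCFT exists.

Section \ref{sec:2} recalls earlier work. Section \ref{sec:3} constructs the two polynomials and relates them. Section \ref{sec:4} turns them into correlators. Section \ref{sec:5} evaluates the anomalies, in particular for NMG and GMG, and Section \ref{sec:6} deals with six derivatives. Section \ref{sec:7} states what is left open.

\section{Earlier results on new anomalies}\label{sec:2}

The 2-point correlators were computed directly for critical TMG in \cite{STvR,GS} and for critical NMG in \cite{GH,AN}. The limit \eqref{eq:shortcut} served as a cross-check in \cite{STvR,GH}. It was developed into a method in \cite{GJZ} and later applied to six-derivative models \cite{PET,ABM}. The LCFT interpretation of GMG is also supported by its 1-loop partition function \cite{BGVZ}. A review is \cite{review}, and recent work on Jordan cells in three-dimensional gravity includes \cite{recent}.

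For arbitrary rank, 2-point correlators are known in a scalar toy model \cite{toy}. The inner product of logarithmic gravitons is known in critical \cite{PR} and polycritical \cite{KNV} gravity, and Section \ref{sec:2pt} extends that approach to general actions. Linearised equations for large classes of higher-derivative theories are given in \cite{GST,Bueno}.

Much less is known at cubic order. Grumiller and Sachs \cite{GS} checked 3-point correlators of critical TMG against the conformal Ward identities. The extra constant in the correlator of three logarithmic modes was singled out as a target in \cite{GJ2}. We know of no calculation of it for NMG, GMG or theories with more derivatives.

We borrow several tools. The first order operator below is that of Li, Song and Strominger \cite{LSS}. Logarithmic modes are derivatives with respect to the weight \cite{GJ}, and we collect them using a nilpotent variable as in \cite{MRS}. The bulk integral and the test of normalisations by a Ward identity follow \cite{FMMR}. In flat space, cubic vertices in three dimensions were classified in light-cone gauge by Metsaev \cite{Metsaev}.

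\section{Short-cut to the cubic action}\label{sec:3}

\subsection{Actions and modes}

We use Euclidean signature and the path integral weight $e^{S}$, with
\eq{
S=\frac1{16\pi G}\int\dd^3x\sqrt g\,L+S_{\rm CS}
}{eq:S}
Here $L$ is any smooth scalar built from the metric, the volume form, the curvature and finitely many of its covariant derivatives. The gravitational Chern--Simons term $S_{\rm CS}$ is optional. We assume that AdS$_3$ is a solution and set its radius to one.
\eq{
\bar g=\frac{\dd y^2+\dd w\,\dd\bar w}{y^2}
}{eq:AdS}
Indices and derivatives refer to $\bar g$. A dot denotes full contraction, without complex conjugation.

Define the field equations and their expansion by
\eq{
\delta S=\frac1{32\pi G}\int\dd^3x\sqrt{\bar g}\;E\cdot\delta g\qquad E(\bar g+h)=E_1(h)+\tfrac12E_2(h,h)+\dots
}{eq:E}
The operators $E_1$ and $E_2$ are covariant, also in the presence of $S_{\rm CS}$. We write $\simeq$ for equality up to the divergence of a covariant local current. The expressions $h_1\cdot E_1(h_2)$ and $h_1\cdot E_2(h_2,h_3)$ are the second and third variations of $S$, so they are symmetric in this sense. We assume that $E_1$ does not annihilate all transverse traceless tensors.

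Let $N$ be the largest number of derivatives in a term of $E_1$ or $E_2$. Thus $N=3$ for TMG, $N=4$ for NMG and GMG, and $N\le6$ if $L$ is any function of the Ricci tensor.

An \emph{eigenmode} with eigenvalue $x\in\mathbb C$ is a symmetric, transverse and traceless tensor obeying
\eq{
(D\psi)_{\mu\nu}:=i\,\varepsilon_\mu{}^{\alpha\beta}\nabla_\alpha\psi_{\beta\nu}=x\,\psi_{\mu\nu}
}{eq:D}
Applying $D$ twice gives $\nabla^2\psi=(x^2-3)\psi$. An eigenmode need not solve the linearised field equations. The operator ${\cal D}^{m}$ of \cite{GJZ} is $1-D/m$.

For explicit eigenmodes put $u=\dd y/y$ and $n=\dd w/y$. Then $\nabla_\mu n_\nu=n_\mu u_\nu$, and we choose the orientation in which $i\varepsilon_\mu{}^{\alpha\beta}u_\alpha n_\beta=n_\mu$. It follows that the vector $y^\De n$ and the tensor $y^\De n\otimes n$ both have $D=\De-1$. With $\bar n$ in place of $n$ the eigenvalue is $1-\De$. These modes are attached to the boundary point at infinity. We move them to a point $z$ with the orientation preserving isometry
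\eq{
y_z=\frac{y}{y^2+|w-z|^2}\qquad w_z=\frac{\bar w-\bar z}{y^2+|w-z|^2}\qquad n_z=\frac{\dd w_z}{y_z}
}{eq:inv}
The bulk-to-boundary propagator with eigenvalue $x$ is
\eq{
\Psi_x(z)=-(\De+1)\,y_z^{\De}\times\begin{cases}n_z\otimes n_z&\quad\De=1+x\,,\quad{\rm Re}\,x>0\\ \bar n_z\otimes\bar n_z&\quad\De=1-x\,,\quad{\rm Re}\,x<0\end{cases}
}{eq:Psi}
We refer to the two cases as positive and negative helicity. The weights in $z$ are $(h,\bar h)=(\De/2\pm1,\De/2\mp1)$. For positive helicity the prefactor gives $y^{\De}\Psi_{\bar w\bar w}\to-\pi\delta^2(w-z)$ as $y\to0$. At $x=1$ this is the Beltrami differential that inserts $T(z)$ with its standard normalisation.

Writing $y_i,n_i$ for $y_{z_i},n_{z_i}$, differentiation of \eqref{eq:inv} gives
\eq{
n_i\cdot n_j=-2\bar z_{ij}^2\,y_iy_j\qquad n_i\cdot n=2y\,y_i\qquad n_i\cdot\bar n=-2(\bar w-\bar z_i)^2\,\frac{y_i}{y}
}{eq:nn}

We shall drop total derivatives, for the following reason. The frame $(n,\bar n,u)$ has constant connection coefficients. Hence every covariant derivative of $\Psi_x(z)$ is bounded by a constant times $y_z^{{\rm Re}\,\De}$, and derivatives with respect to $x$ only add powers of $\ln y_z$. A covariant expression trilinear in propagators at distinct points is therefore integrable if
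\eq{
{\rm Re}\,\De_i<{\rm Re}\,\De_j+{\rm Re}\,\De_k\qquad\text{for all permutations }(i,j,k)
}{eq:triangle}
This follows from the case $p=0$ of Appendix \ref{app:A}. The bound applies to currents as well as to their divergences. Inserting cut-off functions with uniformly bounded gradient then shows that such divergences integrate to zero.

\subsection{Reduction to two polynomials}

We claim that there are polynomials $K$ and $V$ of degree at most $N$ such that all eigenmodes obey
\eq{
E_1(\psi)=K(x)\,\psi\qquad\psi_1\cdot E_2(\psi_2,\psi_3)\simeq V(x_1,x_2,x_3)\,\tr(\psi_1\psi_2\psi_3)
}{eq:KV}

In two-component notation $\psi$ is a symmetric spinor with four indices, and \eqref{eq:D} together with transversality says $\nabla_A{}^{E}\psi_{EBCD}\propto x\,\psi_{ABCD}$. Let $\psi^{(p)}$ be the totally symmetrised $p$-th derivative. It has spin $2+p$. The difference $\nabla^p\psi-\psi^{(p)}$ is a combination of contractions of $\nabla^p\psi$.

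Commuting two derivatives lowers the derivative order by two. Up to such terms, any contraction can be moved next to $\psi$. There it either joins a derivative to $\psi$ and gives a factor $x$, or joins two derivatives and gives $\nabla^2=x^2-3$. By induction, $\nabla^p\psi$ equals $\psi^{(p)}$ plus terms in $\psi^{(q)}$ with $q<p$, whose coefficients are polynomials in $x$ of degree at most $p-q$.

The tensor $E_1(\psi)$ contains only spins 2 and 0, so only $\psi^{(0)}$ can occur in it. This proves the first claim.

For the second claim, note that $\psi_1^{(p_1)}$, $\psi_2^{(p_2)}$ and $\psi_3^{(p_3)}$ form at most one scalar. In it, $2+p_i+p_j-p_k$ indices are contracted between factors $i$ and $j$. Suppose that the largest order is $p_3\ge1$. The third factor is then contracted with each of the other two. Up to terms of lower order we may write it as $\nabla_{AB}\psi_3^{(p_3-1)}$, with $A$ contracted into the first factor and $B$ into the second.

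Now integrate $\nabla_{AB}$ by parts. On either factor it produces a contraction, so the derivative order drops. Repeating this step leaves only the scalar without derivatives, which is $\tr(\psi_1\psi_2\psi_3)$. No step increases the derivative order plus the degree in the $x_i$, so $\deg V\le N$.

The polynomial $V$ is unique. Indeed, take three propagators with real $x_i$ near 1. By \eqref{eq:nn} their trace is a non-zero constant times a positive function, so its integral is non-zero, while divergences integrate to zero. This fixes $V$ on an open set. Uniqueness implies that $V$ is symmetric.

\subsection{Gauge invariance}

Let $\xi$ be a vector field with $D\xi=2\eta\,\xi$, where $\eta=\pm1$, and put $\chi=\Lie_\xi\bar g$. Then $\xi$ is transverse, and for any eigenmode $\psi$
\eq{
\nabla_\alpha\xi_\beta=\tfrac12\chi_{\alpha\beta}-i\eta\,\varepsilon_{\alpha\beta\gamma}\xi^\gamma\qquad
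\nabla_\alpha\psi_{\beta\nu}-\nabla_\beta\psi_{\alpha\nu}=-ix\,\varepsilon_{\alpha\beta\gamma}\psi^\gamma{}_\nu
}{eq:curl}
Commuting derivatives gives $(D\chi)_{\mu\nu}=\nabla_\nu(D\xi)_\mu-2i\varepsilon_{\mu\nu\gamma}\xi^\gamma=\eta\chi_{\mu\nu}$. So $\chi$ is an eigenmode with $x=\eta$. It is non-zero for $\xi=y^3n$ and for $\xi=y^3\bar n$. Since $E_1(\chi)=0$ we conclude that $K(\pm1)=0$. We define the polynomials $P$ and $B$ by
\eq{
K(x)=(x^2-1)\,P(x)\qquad B(x_1,x_2)=\frac{K(x_1)-K(x_2)}{x_1-x_2}
}{eq:PB}

Next we expand the Bianchi identity $E\cdot\Lie_\xi g\simeq0$ to second order in eigenmodes $\psi_1,\psi_2$ and use \eqref{eq:KV}.
\eq{
V(x_1,x_2,\eta)\,\tau+K(x_2)\,\psi_2\cdot\Lie_\xi\psi_1+K(x_1)\,\psi_1\cdot\Lie_\xi\psi_2\simeq0\qquad\tau:=\tr(\psi_1\psi_2\chi)
}{eq:Bianchi}
All three terms reduce to the single structure $\Theta=-i\varepsilon^{\alpha\beta\gamma}\xi_\alpha\psi_{1\,\beta\nu}\psi_{2\,\gamma}{}^\nu$, which is odd under $1\leftrightarrow2$. To see this, use the two equations \eqref{eq:curl} in turn.
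\begin{subequations}\label{eq:steps}
\begin{align}
\psi_2^{\mu\nu}\psi_{1\,\nu}^{\alpha}\nabla_\mu\xi_\alpha&=\tfrac12\tau-\eta\,\Theta\label{eq:step1}\\
\psi_2^{\mu\nu}\xi^\alpha\nabla_\alpha\psi_{1\,\mu\nu}&=\psi_2^{\mu\nu}\xi^\alpha\nabla_\mu\psi_{1\,\alpha\nu}-x_1\Theta\simeq-\tfrac12\tau+(\eta-x_1)\,\Theta\label{eq:step2}
\end{align}
\end{subequations}
The sum of \eqref{eq:step2} and its image under $1\leftrightarrow2$ is the divergence of $\xi\,(\psi_1\cdot\psi_2)$. The quantity $\psi_2\cdot\Lie_\xi\psi_1$ is \eqref{eq:step2} plus twice \eqref{eq:step1}. Hence
\eq{
\tau\simeq(x_2-x_1)\,\Theta\qquad\psi_2\cdot\Lie_\xi\psi_1\simeq\tfrac12(x_2-3x_1-2\eta)\,\Theta
}{eq:Theta}

The structure $\Theta$ is not a divergence. For $\eta=1$ take $\xi=y^3n$ and two propagators with real $x_1,x_2$ near 1. Their dimensions are close to $(3,2,2)$ and obey \eqref{eq:triangle}. The Gram determinant from \eqref{eq:nn} gives $\varepsilon(n,n_1,n_2)=\pm4i\bar z_{12}\,y\,y_1y_2$. So $\Theta$ is a non-zero constant times a positive function. The case $\eta=-1$ is the mirror image.

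The total coefficient of $\Theta$ in \eqref{eq:Bianchi} therefore vanishes on an open set. Being a polynomial, it vanishes identically. After division by $x_2-x_1$ this reads
\eq{
V(x_1,x_2,\eta)=\tfrac12(x_1+x_2+2\eta)\,B(x_1,x_2)-K(x_1)-K(x_2)
}{eq:Ward}

The general symmetric solution of \eqref{eq:Ward} is our central result.
\begin{subequations}\label{eq:V}
\begin{align}
V&=V_0+W(x_1,x_2,x_3)\prod_i(x_i^2-1)\\
V_0&=\frac12\sum_{\rm cyclic}(x_1+x_2+2x_3)\,B(x_1,x_2)-\frac32\sum_iK(x_i)\nonumber\\
&\quad-(1+x_1x_2+x_2x_3+x_3x_1)\sum_iP(x_i)+\frac12\sum_{\eta=\pm1}P(\eta)\prod_i(1+\eta x_i)
\end{align}
\end{subequations}
Here $W$ is a symmetric polynomial of degree at most $N-6$.

To prove this, put $x_3=1$ in $V_0$. Then $B(x_1,1)=(1+x_1)P(x_1)$, and the first bracket in the last line becomes $(1+x_1)(1+x_2)$. The explicit terms in $P(1)$ cancel and the one in $P(-1)$ vanishes. Apart from the term with $B(x_1,x_2)$, the terms containing $P(x_1)$ add up to
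\[
(1+x_1)P(x_1)\Big[\tfrac12(x_1+1+2x_2)-\tfrac32(x_1-1)-(1+x_2)\Big]=-K(x_1)
\]
and similarly for $P(x_2)$. So $V_0$ obeys \eqref{eq:Ward} for $\eta=1$. The case $\eta=-1$ follows from $x_i\to-x_i$, $P(x)\to P(-x)$.

By symmetry $V-V_0$ vanishes whenever some $x_i=\pm1$, so it is divisible by $\prod_i(x_i^2-1)$. Finally $\deg V_0\le\deg K\le N$, since for constant $P$ the cubic terms in the last sum cancel. This gives the bound on the degree of $W$. In particular
\eq{
W=0\qquad\text{if}\quad N\le5
}{eq:five}
For such theories the cubic action never has to be expanded.

\subsection{Examples and converse}\label{sec:converse}

The Einstein--Hilbert Lagrangian $R+2$ gives $E_1=\nabla^2+2$ on eigenmodes, so $P=1$. The Chern--Simons term of TMG adds $-x/\mu$ to $P$ \cite{LSS}. The tracefree Ricci tensor $\Ric$ vanishes on the background and equals $-\frac12(x^2-1)\psi$ to first order. For any polynomial $Q$ and any symmetric polynomial $U$ we thus find
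\begin{subequations}\label{eq:blocks}
\begin{align}
\delta L&=\Ric\cdot Q(D)\Ric&&\Rightarrow&\delta P&=(x^2-1)\,Q(x)\\
\delta L&=U(D_1,D_2,D_3)\tr(\Ric\,\Ric\,\Ric)&&\Rightarrow&\delta P&=0\,,\quad\delta W=-\tfrac32\,U\label{eq:blockW}
\end{align}
\end{subequations}
where $D_i$ acts on the $i$-th factor. Neither term shifts the background.

Every polynomial is a linear one plus a multiple of $x^2-1$. Hence \emph{every} pair $(P,W)$ comes from a local action, and \eqref{eq:V} is a complete classification. Constant $U$ shows that \eqref{eq:five} fails for $N=6$.

The GMG Lagrangian is $L=\sigma R+(\Ric\cdot\Ric-R^2/24)/m^2+{\rm const}$. On eigenmodes $R+6$ is of second order, so $-R^2/24$ may be replaced by $R/2$ plus a constant. This gives
\eq{
P_{\rm GMG}(x)=\sigma-\frac x\mu+\frac{x^2-\frac12}{m^2}=\frac{2\sigma\,(x-m_1)(x-m_2)}{1+2m_1m_2}\qquad W_{\rm GMG}=0
}{eq:PGMG}
where $m_1,m_2$ are the mass parameters used in \cite{GJZ}. NMG is the case $m_1=-m_2$.

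\section{Correlators for any rank}\label{sec:4}

Let $x_0$ be a root of $K$ of multiplicity $r$, with ${\rm Re}\,x_0\ne0$. Put $x=x_0\pm2\ep$ for positive or negative helicity, so that both weights grow by $\ep$. By \eqref{eq:KV} the first $r$ Taylor coefficients of $\Psi_x$ in $\ep$ solve the linearised equations. They source operators $\cO_0,\dots,\cO_{r-1}$, which we collect in
\eq{
\cO(\ep)=\sum_{j=0}^{r-1}\ep^j\cO_j
}{eq:O}
This generating operator has weights $(h+\ep,\bar h+\ep)$. In other words $L_0\cO_j=h\cO_j+\cO_{j-1}$, and likewise for $\bar L_0$, which is a Jordan cell of rank $r$.

We write $\doteq$ for equality modulo $\ep_i^{r_i}$ at each insertion, so that $K(x_i)\doteq0$. As in \cite{GJZ}, cells with $x_0=\pm1$ are called standard and the others exotic.

\subsection{2-point correlators}\label{sec:2pt}

The symplectic current is defined by $\nabla\cdot\omega=\psi_1\cdot E_1(\psi_2)-\psi_2\cdot E_1(\psi_1)$. The 2-point correlator is the flux of $\omega/(32\pi G)$, evaluated on two propagators, through a geodesic plane that separates $z_1$ from $z_2$ and is oriented towards $z_2$. This is the usual dictionary in a form that needs no counterterms. In radial quantisation the flux is the inner product of the two states. When the plane is shrunk onto $z_1$, it pairs the source of one mode with the response of the other.

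Take $z_1=0$ and $z_2=\infty$, and let $\Phi(R)$ be this flux through the hemisphere $y=R\cos\theta$, $w=Re^{i\phi}\sin\theta$. For opposite helicities it vanishes by rotational symmetry. For equal helicities scaling gives $\Phi\propto R^{\De_2-\De_1}$. No flux escapes through the conformal boundary between two hemispheres, because ${\rm Re}(\De_1+\De_2)>2$. Stokes' theorem therefore yields
\eq{
(\De_2-\De_1)\,\Phi=R\,\partial_R\Phi=\frac{K(x_2)-K(x_1)}{32\pi G}\int\frac{\sin\theta\,\dd\theta\,\dd\phi}{\cos^3\theta}\;\Psi_1\cdot\Psi_2
}{eq:Stokes}
From \eqref{eq:nn} we have $\Psi_1\cdot\Psi_2=4(\De_1+1)(\De_2+1)R^{\De_2-\De_1}(\cos\theta)^{\De_1+\De_2+4}$. Hence
\eq{
\Phi=\frac{K(x_1)-K(x_2)}{\De_1-\De_2}\;\frac{(\De_1+1)(\De_2+1)}{4G\,(\De_1+\De_2+2)}\;R^{\De_2-\De_1}
}{eq:flux}
Both sides are analytic, so this also holds at $\De_1=\De_2$. The derivation shows that the choice of covariant current $\omega$ is irrelevant.

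For two different cells of equal helicity $\De_1-\De_2$ is invertible, and $\Phi\doteq0$. Within one cell, $\ep_1-\ep_2$ times the first fraction is $\doteq0$. We may then set $\ep_2=\ep_1$ in all other factors, including the conformal factors that restore finite positions. The dependence on $R$ drops out. Define $\beta$ and $b$ by
\eq{
\frac{(\De+1)\,K(x)}{8G}=\ep^r\beta(\ep)\qquad b=\beta(0)\neq0
}{eq:beta}
For any power series $k$ one has $[\ep_1^rk(\ep_1)-\ep_2^rk(\ep_2)]/(\ep_1-\ep_2)\doteq k(\ep_1)(\ep_1^r-\ep_2^r)/(\ep_1-\ep_2)$. We obtain
\eq{
\langle\cO(\ep_1;z)\,\cO(\ep_2;0)\rangle\doteq\frac{\ep_1^r-\ep_2^r}{\ep_1-\ep_2}\;\frac{\beta(\ep_1)}{2\,z^{2h}\bar z^{2\bar h}\,|z|^{4\ep_1}}
}{eq:2pt}

A change of basis that preserves $\cO_0$ and the Jordan form multiplies $\cO(\ep)$ by a series with constant term one. Exactly one such change makes $\beta$ constant, namely $\hat\cO=(b/\beta)^{1/2}\,\cO$. In this canonical basis
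\eq{
\langle\hat\cO_j(z)\,\hat\cO_k(0)\rangle=\frac{b}{2z^{2h}\bar z^{2\bar h}}\,\frac{(-2\ln|z|^2)^{q}}{q!}\qquad q=j+k-r+1
}{eq:canonical}
and the correlator vanishes for $q<0$. These are the correlators of a rank $r$ LCFT with new anomaly $b$.

For the cell of $T$ equation \eqref{eq:beta} becomes
\eq{
\beta(\ep)=\frac{3}{2G}\,(1+\ep)\big(1+\tfrac23\ep\big)\,\frac{P(1+2\ep)}{\ep^{r-1}}\qquad b=\frac3{2G}\,\frac{2^{r-1}}{(r-1)!}\,P^{(r-1)}(1)
}{eq:b}
At every rank, $\langle TT\rangle$ and its mirror image give $c_{L}=3P(1)/(2G)$ and $c_R=3P(-1)/(2G)$.

The short-cut is now a corollary. Under a continuous detuning of the couplings write $P=\tilde P(x)\prod_{i=1}^{r-1}(x-x_i)$ with $x_i\to1$. Since $2-h_i=(1-x_i)/2$, the ratio in \eqref{eq:shortcut} equals $2^{r-1}\cdot3\tilde P(1)/(2G)$, which tends to $b$. With \eqref{eq:b} we also recover the directly computed values $b=-3/G$ for TMG \cite{STvR,GS} and $b=-12\sigma/G$ for NMG \cite{GH,AN}.

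\subsection{3-point correlators}

The 3-point correlator is the third variation of $S$ evaluated on three propagators. By \eqref{eq:KV} it equals $V/(32\pi G)$ times the integral of $\tr(\Psi_1\Psi_2\Psi_3)$. Under condition \eqref{eq:triangle} we may expand in the $\ep_i$ under the integral sign. Let the first two helicities be positive and the third arbitrary. Appendix \ref{app:A} gives
\begin{subequations}\label{eq:3pt}
\begin{gather}
\langle\cO(\ep_1;z_1)\,\cO(\ep_2;z_2)\,\cO(\ep_3;z_3)\rangle\doteq\frac{C}{\prod_{i<j}z_{ij}^{h_i+h_j-h_k}\,\bar z_{ij}^{\bar h_i+\bar h_j-\bar h_k}}\\
C=\frac{V}{8G}\;\frac{\Ga\big(\frac{x_1+x_2+x_3+7}2\big)\,\Ga\big(\frac{x_1+x_2-x_3+3}2\big)\,\Ga\big(\frac{\De_3+\De_1-\De_2+2}2\big)\,\Ga\big(\frac{\De_3-\De_1+\De_2+2}2\big)}{\Ga(\De_1+1)\,\Ga(\De_2+1)\,\Ga(\De_3+1)}
\end{gather}
\end{subequations}
The three operators may belong to different cells, $k$ is the index other than $i,j$, and all weights include the shifts $\ep_i$. For the mirror configurations one replaces $x_i$ by $-x_i$ in the Gamma functions. Condition \eqref{eq:triangle} always holds within one cell and among standard cells. Outside it, \eqref{eq:3pt} is the customary analytic continuation, valid away from poles.

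Equations \eqref{eq:2pt} and \eqref{eq:3pt} were computed independently, so the conformal Ward identities test them. Put $x_3=\eta$ and take the other two operators from one cell. By \eqref{eq:Ward}, $V\doteq(x_1+\eta)B$, and we may set $x_1=x_2=x$ in the remaining factors. The ratio of Gamma functions is $(x+3)(x+2)/(2x+2)$ for $\eta=1$ and $(x+2)/2$ for $\eta=-1$. Thus
\eq{
C\big|_{x_3=1}\doteq\frac{x+3}2\cdot\frac{(x+2)B}{8G}\qquad C\big|_{x_3=-1}\doteq\frac{x-1}2\cdot\frac{(x+2)B}{8G}
}{eq:test}
These are the weights $h+\ep$ and $\bar h+\ep$ times the 2-point coefficient \eqref{eq:flux}, as required for insertions of $T$ and $\bar T$.

In the canonical basis the coefficient becomes
\eq{
\hat C=C\,\prod_i\Big(\frac{b_i}{\beta_i(\ep_i)}\Big)^{1/2}\doteq\sum_{j,k,l}a_{jkl}\,\ep_1^j\ep_2^k\ep_3^l
}{eq:Chat}
For three operators in the cell of $T$, the numbers $a_{jkl}$ with a vanishing index are fixed by \eqref{eq:test}. The other $\binom{r+1}3$ are the 3-point anomalies of the cell.

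Near $x_i=1$ the product $\prod_i(x_i^2-1)$ is $\ep_1\ep_2\ep_3$ times an invertible symmetric series. The factor relating $V$ to $\hat C$ is invertible and symmetric as well. By Section \ref{sec:converse}, the 3-point anomalies can therefore be given arbitrary values without changing any 2-point correlator.

\section{Anomalies in massive gravity theories}\label{sec:5}

\subsection{Rank 2 standard case}

Let $P$ have a simple zero at $x=1$, and put $\rho=P''(1)/P'(1)$. For now the theory is otherwise arbitrary. We denote the elementary symmetric polynomials in the $\ep_i$ by $e_1,e_2,e_3$ and work modulo $\ep_i^2$. From $\frac3{2G}P(1+2\ep)=b\ep\,(1+\rho\ep+\dots)$ we get
\eq{
\frac{3}{4G}\,B(x_1,x_2)\doteq b\,\big[\ep_1+\ep_2+(1+\rho)\ep_1\ep_2\big]
}{eq:B2}
We insert this into \eqref{eq:V}, together with $1+x_1x_2+x_2x_3+x_3x_1=4(1+e_1+e_2)$.
\eq{
\frac{3V}{8G}\doteq b\,\big[e_1+(2+\rho)e_2+3\rho\,e_3\big]+\Big[\frac{24}G\,W(1,1,1)-c_R\Big]e_3
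}{eq:V2}
To obtain $\hat C$ we multiply by
\eq{
F=\frac{\Ga(5+e_1)}3\prod_i\frac{\Ga(2+e_1-2\ep_i)}{\Ga(3+2\ep_i)}\Big(\frac b{\beta(\ep_i)}\Big)^{1/2}
}{eq:F}
The Gamma functions contribute $\frac1{12}e_1-\frac{61}{144}e_2$ to $\ln F$, and the last factors contribute $-(\frac56+\frac\rho2)e_1$. The term in $e_3$ is not needed. With $\alpha=-\frac34-\frac\rho2$ we have $F\doteq1+\alpha e_1+(\alpha^2-\frac{61}{144})e_2+\dots$ Using $e_1^2\doteq2e_2$ and $e_1e_2\doteq3e_3$ gives $\hat C\doteq be_1+\frac b2e_2+ae_3$, with
\eq{
a=-\Big(\frac{49}{12}+\frac34\,\rho^2\Big)\,b-c_R+\frac{24}G\,W(1,1,1)
}{eq:a}
Expanding the powers of $z_{ij}$ in \eqref{eq:3pt} reproduces the first line of \eqref{eq:KN} with this value of $a$.

Suppose that $\bar T$ also lies in a rank 2 cell, with new anomaly $\bar b$ and $\bar\rho=-P''(-1)/P'(-1)$. For $x_3=-1-2\ep_3$ we have $B(x_1,x_3)\doteq B(x_2,x_3)\doteq0$, and
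\[
1+x_1x_2+x_2x_3+x_3x_1=4\,\big[\ep_1\ep_2-\ep_3(1+\ep_1+\ep_2)\big]
\]
Equation \eqref{eq:V} now gives
\eq{
\frac{3V}{8G}\doteq\ep_1\ep_2\,\Big[b+\Big(b-\rho b-\bar b+\frac{24}G\,W(1,1,-1)\Big)\ep_3\Big]
}{eq:V2bar}
The ratio of Gamma functions is needed only at $\ep_1=\ep_2=0$, where it is $\frac32(1-\frac43\ep_3)$. The change of basis contributes $1-(\frac56+\frac{\bar\rho}2)\ep_3$. So $\hat C\doteq\ep_1\ep_2(\frac b2+f\ep_3)$, which is the second line of \eqref{eq:KN} with
\eq{
f=-\Big(\frac7{12}+\frac\rho2+\frac{\bar\rho}4\Big)\,b-\frac{\bar b}2+\frac{12}G\,W(1,1,-1)
}{eq:f}

If $N\le4$, then $W=0$ and $P$ is at most quadratic. Evaluating $P$ at $\ep=-1$ gives $c_R=(\rho-1)b$, and \eqref{eq:a} turns into the relation \eqref{eq:main}. On the critical line $m_1=1\neq m_2$ of GMG we find
\eq{
b=\frac{6\sigma}G\,\frac{1-m_2}{1+2m_2}\qquad\frac ab=-\frac{37}{12}-\frac2{1-m_2}-\frac3{(1-m_2)^2}
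}{eq:GMG2}
The first equation confirms the value conjectured in \cite{GJZ}. Critical NMG has $c_R=0$, $\bar b=b$ and $\rho=\bar\rho=1$. Its Kogan--Nichols constants are therefore
\eq{
b=-\frac{12\sigma}G\qquad a=-\frac{29}6\,b=\frac{58\sigma}G\qquad f=-\frac{11}6\,b=\frac{22\sigma}G
}{eq:NMG}

\subsection{Rank 3 standard case}

At the point $m_1=m_2=1$ of GMG we have $P=\frac83\sigma\ep^2$. Equation \eqref{eq:b} gives $b=4\sigma/G$, as predicted in \cite{GJZ}. Let $[jkl]$ be the sum of the distinct monomials in the $\ep_i$ with exponents $j,k,l$, with zeros omitted. Modulo $\ep_i^3$ equation \eqref{eq:V} reads
\eq{
\frac{3V}{8G}\doteq b\,\big([2]+[11]+2\,[21]+2\,[111]+[22]+[211]\big)
}{eq:V3}
We multiply by \eqref{eq:F}, which is expanded in Appendix \ref{app:B}. The four 3-point anomalies are
\eq{
\begin{aligned}
a_{111}&=-\frac14\,b&\qquad a_{122}&=\Big(\frac{919}{144}-4\zeta(3)\Big)\,b\\
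a_{112}&=-\frac{155}{72}\,b&\qquad a_{222}&=\Big(18\zeta(4)-7\zeta(3)-\frac{5911}{576}\Big)\,b
\end{aligned}
}{eq:rank3}
The same product gives $a_{002}=a_{011}=b$, $a_{012}=b/2$ and $a_{022}=0$, in agreement with \eqref{eq:test}.

\subsection{Rank 2 exotic case}

On the line $m_1=m_2\notin\{0,\pm1\}$ of GMG, equation \eqref{eq:beta} gives
\eq{
b=\frac\sigma G\,\frac{(2+|m_1|)(m_1^2-1)}{1+2m_1^2}
}{eq:exotic}
The magnitude of an exotic $b$ depends on how the source is normalised, here by \eqref{eq:Psi}. Its sign is unchanged by real rescalings.

For $m_1>0$ the result agrees, up to the positive factor $(2+m_1)/3$, with the value inferred in \cite{GJZ} from graviton energies. That value contains an additional factor ${\rm sign}(m_1)$, which the direct calculation does not confirm. Indeed $m_1\to-m_1$ maps the theory to its mirror image, so $b$ must be even. In particular $b$ does not change sign across the partially massless point $m_1=0$.

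The 3-point correlators of this cell follow from \eqref{eq:3pt} with $V=V_0$. For example, that of three operators $\cO_0$ is given by $V(m_1,m_1,m_1)=(1-m_1^2)^2/m^2$. It is non-zero, although $\cO_0$ has zero norm.

\section{Theories with six derivatives}\label{sec:6}

For $N=6$ the polynomial $W$ is a single number.

\subsection{Theories with holographic $c$-theorem}

Let $L$ be any function of $R$, $R_{(2)}=\tr\Ric^2$ and $R_{(3)}=\tr\Ric^3$. This includes the theories of Sinha and Paulos \cite{cthm}. Denote its first derivatives on the background by $L_R$, $L_2$ and $L_3$. On eigenmodes $R+6$ and $R_{(2)}$ are of second order and $R_{(3)}$ is of third order. Higher derivatives of $L$ therefore do not enter the cubic action, and \eqref{eq:five} and \eqref{eq:blocks} give
\eq{
P=L_R+L_2\,(x^2-1)\qquad W=-\tfrac32\,L_3
}{eq:fRic}
At the critical point $L_R=0\ne L_2$ we obtain
\eq{
b=\frac{6L_2}G\qquad a=-\frac{29}6\,b-\frac{36L_3}G\qquad f=-\frac{11}6\,b-\frac{18L_3}G
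}{eq:cthm}
In the notation of \cite{GJZ} the roots of $P$ obey $x^2=1-c/(2f_\infty\gamma)$, so $f_\infty\gamma=3L_2/(4G)$. This proves their prediction $b=8f_\infty\gamma$. Moreover, the whole family obeys $a-2f=-7b/6$, however many powers of the curvature appear.

\subsection{Homogeneous metrics and a check}

For any theory with $N=6$ the number $W$ can be read off from homogeneous metrics. Let $\sigma_i$ be the standard left-invariant forms on SU(2), and consider
\eq{
\dd s^2=-\tfrac14\sum_iA_i\,\sigma_i^2\qquad A_i=1+s_i\qquad\sum_is_i=0
}{eq:squash}
At $s_i=0$ this sphere of imaginary radius has curvature $-1$, so the local identities \eqref{eq:KV} apply. For a suitable orientation the deformation is an eigenmode with $x=3$. Left-invariant currents have no divergence. With $t_k=\sum_is_i^k$, the action per unit background volume is thus
\eq{
16\pi G\,S={\rm const}+\tfrac14K(3)\,t_2+\tfrac1{12}V(3,3,3)\,t_3+O(s^4)
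}{eq:hom}
The Ricci eigenvalues are $R_1=-2[A_1^2-(A_2-A_3)^2]/(A_1A_2A_3)$ and cyclic permutations \cite{Milnor}. Expanding them gives
\eq{
\sqrt{g/\bar g}\,(R+2)=-4+2t_2+\tfrac43t_3+\dots\qquad\sqrt{g/\bar g}\,R_{(2)}=16t_2+64t_3+\dots
}{eq:check}
So $V(3,3,3)$ equals $16$ and $768$ for these two Lagrangians. Formula \eqref{eq:V} gives the same numbers for $P=1$ and $P=x^2-1$. This tests \eqref{eq:V} against the non-linear action without using the Bianchi identity.

A six-derivative example is
\eq{
\nabla_\rho R_{\mu\nu}\nabla^\rho R^{\mu\nu}=-32\sum_{\rm cyclic}\frac{(A_2+A_3-A_1)^4(A_2-A_3)^2}{(A_1A_2A_3)^3}=-96t_2-768t_3+\dots
}{eq:six}
Here $P=(x^2-1)(3-x^2)$, so $V_0(3,3,3)=-11520$, while \eqref{eq:hom} gives $V(3,3,3)=-9216$. The difference is $8^3W$, and hence $W=9/2$.

The term $(\nabla R)^2$ does not contribute at cubic order. The parity even tricritical model of \cite{PET} contains \eqref{eq:six} with coefficient $b_2$, so it has $W=9b_2/2$. Equation \eqref{eq:3pt} then gives all 3-point correlators of its two rank 3 cells.

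\section{Summary and outlook}\label{sec:7}

Up to cubic order, the spin-2 sector of a local metric theory on AdS$_3$ is described by two polynomials $P$ and $W$, and all such pairs occur. The first fixes the central charges, the Jordan cells and the new anomalies. With at most five derivatives the second vanishes, and $P$ also fixes the 3-point anomalies. We confirmed the standard new anomalies predicted in \cite{GJZ}, corrected a sign in the exotic one, and obtained the 3-point anomalies \eqref{eq:a}--\eqref{eq:NMG}, \eqref{eq:rank3} and \eqref{eq:cthm}.

These results establish the LCFT form of tree-level 2- and 3-point correlators. They do not show that a complete dual LCFT exists, and loops may correct the anomalies at relative order $G$. We have not considered correlators of the scalar modes that some actions contain. Roots with ${\rm Re}\,x=0$ are excluded, because source and response then have the same fall-off. This applies in particular to partially massless gravity \cite{GJZ}.

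Theories without a local metric action, such as minimal massive gravity, need a separate treatment. The reduction in Section \ref{sec:3} uses only the first order equation \eqref{eq:D}, so we expect a version with a matrix-valued $K$ to cover them. It would also be interesting to learn whether crossing symmetry at finite $b$ restricts the 3-point anomalies, which are unconstrained at the order studied here.

\appendix

\section{The bulk integral}\label{app:A}

Put $z_3=\infty$, and let $p=0$ or $p=2$ for positive or negative helicity of the third mode. With $\delta_i=\De_i+2$, equations \eqref{eq:Psi} and \eqref{eq:nn} give
\begin{gather}
\int\dd^3x\sqrt{\bar g}\,\tr(\Psi_1\Psi_2\Psi_3)=8\,\bar z_{12}^2\,I\,\prod_i(\De_i+1)\label{eq:trI}\\
I=\int\frac{\dd y\,\dd^2w}{y^3}\;y_1^{\delta_1}y_2^{\delta_2}\,y^{\delta_3-2p}\,\big[(\bar w-\bar z_1)(\bar w-\bar z_2)\big]^p
\end{gather}
Combine the denominators of $y_1$ and $y_2$ with a Feynman parameter $\lambda$, and shift $w=v+\lambda z_1+(1-\lambda)z_2$. The denominator becomes a power of $y^2+|v|^2+M$, where $M=\lambda(1-\lambda)|z_{12}|^2$. Averaging over the phase of $v$ replaces the last factor by $[\lambda(1-\lambda)\bar z_{12}^2]^p$. With $\delta=\delta_1+\delta_2$ and $\kappa=\delta_3-2p$,
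\eq{
\int\frac{\dd y\,\dd^2v\;y^{\delta+\kappa-3}}{(y^2+|v|^2+M)^{\delta}}=\frac\pi2\,M^{(\kappa-\delta)/2}\,\frac{\Ga\big(\frac{\delta+\kappa}2-1\big)\,\Ga\big(\frac{\delta-\kappa}2\big)}{\Ga(\delta)}
}{eq:yv}
The remaining integral over $\lambda$ is a Beta function, and we find
\eq{
I=\frac{\pi\,\bar z_{12}^{2p}}{2\,|z_{12}|^{\delta-\kappa}}\;\frac{\Ga\big(\frac{\delta+\kappa}2-1\big)\,\Ga\big(\frac{\delta-\kappa}2\big)\,\Ga\big(\frac{\delta_3+\delta_1-\delta_2}2\big)\,\Ga\big(\frac{\delta_3-\delta_1+\delta_2}2\big)}{\Ga(\delta_1)\,\Ga(\delta_2)\,\Ga(\delta_3)}
}{eq:I}
For $p=0$ the first two arguments are $(x_1+x_2+x_3+7)/2$ and $(x_1+x_2-x_3+3)/2$. For $p=2$ they are the same two expressions in the opposite order. Multiplying \eqref{eq:trI} by $V/(32\pi G)$ gives \eqref{eq:3pt} at $z_3=\infty$, and covariance restores finite $z_3$.

For $p=0$ and arbitrary real $\delta_i>1$ all integrands above are positive. The calculation then shows that $I$ converges if the $\delta_i$ obey strict triangle inequalities. Taking $\delta_i={\rm Re}\,\De_i$ gives the integrability used in \eqref{eq:triangle}. Since the inequalities are strict, powers of logarithms do not affect it.

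\section{Expansion at rank 3}\label{app:B}

At the rank 3 point of GMG, $\beta/b=(1+\ep)(1+\frac23\ep)$. We split \eqref{eq:F} as $F=F_1F_2$, with
\begin{align}
F_1&=\prod_{k=1}^4\Big(1+\frac{e_1}k\Big)\prod_i\frac{1+e_1-2\ep_i}{(1+2\ep_i)(1+\ep_i)^{3/2}(1+\frac23\ep_i)^{1/2}}\\
F_2&=\Ga(1+e_1)\prod_i\frac{\Ga(1+e_1-2\ep_i)}{\Ga(1+2\ep_i)}
\end{align}
Since \eqref{eq:V3} starts at second order, we need these factors through fourth order and modulo $\ep_i^3$.
\begin{align}
F_1&\doteq1-\tfrac34[1]+\tfrac{67}{72}[2]+\tfrac5{36}[11]+\tfrac{1553}{864}[21]-\tfrac{1345}{432}[111]\nonumber\\
&\quad-\tfrac{14977}{1728}[22]-\tfrac{2429}{2592}[211]+\dots\\
F_2&\doteq1+\zeta(3)\,\big(4\,[111]-2\,[21]\big)+6\zeta(4)\,[22]+\dots
\end{align}
Their product with \eqref{eq:V3} gives \eqref{eq:rank3}.

\begin{thebibliography}{99}

\bibitem{Gurarie} V.~Gurarie, ``Logarithmic operators in conformal field theory,'' Nucl.\ Phys.\ B410 (1993) 535, hep-th/9303160.

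\bibitem{KN} I.~I.~Kogan and A.~Nichols, ``Stress energy tensor in $c=0$ logarithmic conformal field theory,'' hep-th/0203207.

\bibitem{DJT} S.~Deser, R.~Jackiw and S.~Templeton, ``Topologically massive gauge theories,'' Ann.\ Phys.\ 140 (1982) 372.

\bibitem{LSS} W.~Li, W.~Song and A.~Strominger, ``Chiral gravity in three dimensions,'' JHEP 04 (2008) 082, arXiv:0801.4566.

\bibitem{GJ} D.~Grumiller and N.~Johansson, ``Instability in cosmological topologically massive gravity at the chiral point,'' JHEP 07 (2008) 134, arXiv:0805.2610.

\bibitem{BHT} E.~A.~Bergshoeff, O.~Hohm and P.~K.~Townsend, ``Massive gravity in three dimensions,'' Phys.\ Rev.\ Lett.\ 102 (2009) 201301, arXiv:0901.1766; ``More on massive 3D gravity,'' Phys.\ Rev.\ D79 (2009) 124042, arXiv:0905.1259.

\bibitem{GJZ} D.~Grumiller, N.~Johansson and T.~Zojer, ``Short-cut to new anomalies in gravity duals to logarithmic conformal field theories,'' JHEP 01 (2011) 090, arXiv:1010.4449.

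\bibitem{STvR} K.~Skenderis, M.~Taylor and B.~C.~van Rees, ``Topologically massive gravity and the AdS/CFT correspondence,'' JHEP 09 (2009) 045, arXiv:0906.4926.

\bibitem{GS} D.~Grumiller and I.~Sachs, ``AdS$_3$/LCFT$_2$ -- Correlators in cosmological topologically massive gravity,'' JHEP 03 (2010) 012, arXiv:0910.5241.

\bibitem{GH} D.~Grumiller and O.~Hohm, ``AdS$_3$/LCFT$_2$ -- Correlators in new massive gravity,'' Phys.\ Lett.\ B686 (2010) 264, arXiv:0911.4274.

\bibitem{AN} M.~Alishahiha and A.~Naseh, ``Holographic renormalization of new massive gravity,'' arXiv:1005.1544.

\bibitem{PET} E.~A.~Bergshoeff, S.~de Haan, W.~Merbis, J.~Rosseel and T.~Zojer, ``Three-dimensional tricritical gravity,'' arXiv:1206.3089.

\bibitem{ABM} H.~R.~Afshar, E.~A.~Bergshoeff and W.~Merbis, ``Extended massive gravity in three dimensions,'' arXiv:1405.6213.

\bibitem{BGVZ} M.~Bertin, D.~Grumiller, D.~Vassilevich and T.~Zojer, ``Generalised massive gravity one-loop partition function and AdS/(L)CFT,'' arXiv:1103.5468.

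\bibitem{review} D.~Grumiller, W.~Riedler, J.~Rosseel and T.~Zojer, ``Holographic applications of logarithmic conformal field theories,'' arXiv:1302.0280.

\bibitem{recent} B.~Dedeo\u{g}lu, M.~Ozkan and \"O.~Sar{\i}o\u{g}lu, ``Chern--Simons-like formulation of 3D MMG-like massive gravity models,'' arXiv:2601.03936; Y.~Mvondo-She, ``Monodromy, logarithmic sectors, and two-point functions in critical topologically massive gravity,'' arXiv:2604.26493. See also ``Third-way extensions of 3D topologically massive and general massive gravities,'' arXiv:2612.18484.

\bibitem{toy} E.~A.~Bergshoeff, S.~de Haan, W.~Merbis, M.~Porrati and J.~Rosseel, ``Unitary truncations and critical gravity: a toy model,'' arXiv:1201.0449.

\bibitem{PR} M.~Porrati and M.~M.~Roberts, ``Ghosts of critical gravity,'' arXiv:1104.0674.

\bibitem{KNV} A.~Kleinschmidt, T.~Nutma and A.~Virmani, ``On unitary subsectors of polycritical gravities,'' arXiv:1206.7095.

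\bibitem{GST} M.~G\"urses, T.~\c{C}.~\c{S}i\c{s}man and B.~Tekin, ``Gravity waves in three dimensions,'' arXiv:1509.03167.

\bibitem{Bueno} P.~Bueno, P.~A.~Cano, Q.~Llorens, J.~Moreno and G.~van der Velde, ``Aspects of three-dimensional higher-curvature gravities,'' arXiv:2201.07266; S.~E.~Aguilar-Gutierrez, P.~Bueno, P.~A.~Cano, R.~A.~Hennigar and Q.~Llorens, ``Aspects of higher-curvature gravities with covariant derivatives,'' arXiv:2310.09333.

\bibitem{GJ2} D.~Grumiller and N.~Johansson, ``Gravity duals for logarithmic conformal field theories,'' J.\ Phys.\ Conf.\ Ser.\ 222 (2010) 012047, arXiv:1001.0002.

\bibitem{MRS} S.~Moghimi-Araghi, S.~Rouhani and M.~Saadat, ``Logarithmic conformal field theory through nilpotent conformal dimensions,'' Nucl.\ Phys.\ B599 (2001) 531, hep-th/0008165.

\bibitem{FMMR} D.~Z.~Freedman, S.~D.~Mathur, A.~Matusis and L.~Rastelli, ``Correlation functions in the CFT$_d$/AdS$_{d+1}$ correspondence,'' Nucl.\ Phys.\ B546 (1999) 96, hep-th/9804058.

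\bibitem{Metsaev} R.~R.~Metsaev, ``Cubic interactions of arbitrary spin fields in 3d flat space,'' arXiv:2005.12224.

\bibitem{cthm} A.~Sinha, ``On the new massive gravity and AdS/CFT,'' JHEP 06 (2010) 061, arXiv:1003.0683; M.~F.~Paulos, ``New massive gravity, extended,'' arXiv:1005.1646.

\bibitem{Milnor} J.~Milnor, ``Curvatures of left invariant metrics on Lie groups,'' Adv.\ Math.\ 21 (1976) 293.

\end{thebibliography}

\end{document}
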